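\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{assump}{Assumption}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tp}{\mathrm{T}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the efficiency of the Whittle estimator for self-similar Gaussian noises under high frequency observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of a theorem of Fukasawa and Takabatake: the Whittle estimator for a self-similar stationary Gaussian noise observed at high frequency is asymptotically efficient in Fisher's sense. We prove both the central limit theorem for the estimator and the local asymptotic normality of the model, for long, short and anti-persistent memory alike. The key observation is that the Whittle score and the exact score are governed by one oblique projection and its adjoint. This projection has an explicit kernel, and a single elementary double integral shows that it is close to the Fourier projection. No limit theorem for products of Toeplitz matrices or their inverses is needed.
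\end{abstract}

\section{Introduction}
The fractional Gaussian noise is the standard model for self-similar fluctuations in time series. Its Hurst parameter $H$ and diffusion parameter $\sigma$ have been studied both for a fixed sampling interval $\delta$ (cf.\ Fox and Taqqu 1986, Dahlhaus 1989, Lieberman et al.\ 2012, Cohen et al.\ 2013) and for $\delta\to0$. In the second regime, Kawai (2013) found that a diagonal normalization makes the Fisher information singular. Brouste and Fukasawa (2018) obtained local asymptotic normality (LAN) with non-diagonal rate matrices. For a sample of size $N$, the optimal rates are $\sqrt N$ for $H$ and $\sqrt N/|\log\delta|$ for $\sigma$.

Fukasawa and Takabatake (2016), cited below as FT, considered general spectral densities $\sigma^2\delta^{2H}f_\theta$, where $\theta=(\psi,H)$. Their main result, Theorem 3 of FT, concerns the Whittle estimator $(\hat\theta_N,\hat\sigma_N)$. It states that
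\[
\phi_N^{-1}\begin{pmatrix}\hat\theta_N-\theta_0\\ \hat\sigma_N-\sigma_0\end{pmatrix}\to\mathcal N(0,\mathcal J^{-1})
\]
in law, where $\phi_N$ and $\mathcal J$ are the rate matrix and the Fisher information in the LAN property of the model. All references to FT are to the preprint of November 2016; a journal version appeared in 2019.

We first recall what the existing proofs require. FT quote the central limit theorem (CLT) for fixed $\delta$ from Lieberman et al.\ (2009), and state the LAN property as an extension of the result of Brouste and Fukasawa. For fixed $\delta$, Cohen et al.\ (2013) derive LAN from three derivatives of the exact likelihood. They control these by a uniform limit theorem for traces of products of Toeplitz matrices and their inverses, and by an operator norm bound for such products. These tools go back to Dahlhaus (1989) and to the power counting of Fox and Taqqu (1987). They are delicate: Takabatake (2022) repaired the proof of an error bound for the traces, and Chong and Mies (2025) corrected the operator norm lemma while extending LAN to triangular arrays. Recently, Ben Hariz et al.\ (2026) gave a direct proof of the CLT for integrated periodograms with regularly varying symbols, using the fourth moment theorem and a Schur test. They do not treat the exact likelihood, on which efficiency depends.

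Our contribution is a proof which needs none of these tools. Let $f$ be the true spectral density and $T(h)$ the $N\times N$ Toeplitz matrix with symbol $h$. In terms of the whitened data, the Whittle score and the exact score in a direction $u$ are quadratic forms with matrices
\begin{equation}\label{AB}
A(u)=T(f)^{1/2}\,T(u/f)\,T(f)^{1/2},\qquad B(u)=T(f)^{-1/2}\,T(uf)\,T(f)^{-1/2}.
\end{equation}
Let $\Pi$ be the orthogonal projection onto the span of $e^{i\lambda},\dots,e^{iN\lambda}$, and set $R=f^{1/2}\Pi f^{-1/2}$. There is an isometry $U$ such that
\[
A(u)=U^*(RuR^*)U,\qquad B(u)=U^*(R^*uR)U .
\]
The inverse of $T(f)$ has been absorbed into $U$, and the kernel of $R$ is simply the Dirichlet kernel times $\sqrt{f(x)/f(y)}$. One double integral shows that $R$ is close to $\Pi$. Hence $A(u)$ and $B(u)$ are close to each other, and both behave like $T(u)$, the matrix that occurs for white noise. The same integral bounds the bias of the Whittle score. Beyond this we use only textbook facts, such as Parseval's identity and Lyapunov's CLT. The resulting argument also shows that the normalized estimation error is asymptotically linear in the central sequence of the LAN expansion.

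Several ingredients have precedents. For $u=1$, a Hilbert--Schmidt bound on $A(u)-B(u)$ is in Dahlhaus (1989, Section 5). Double integrals like ours are a standard way to bound the bias of a periodogram; a close relative appears in Ben Hariz et al.\ (2026). Comparison with white noise is the idea of Bartlett's approximation (cf.\ Bhansali et al.\ 2007, Giraitis and Koul 2013). Subba Rao and Yang (2021) relate the two likelihoods through biorthogonality under short memory. Our consistency argument is that of Wald (1949), with a truncation in the manner of Hannan (1973). Treating $\sigma\delta^H$ as a scale parameter follows FT and Brouste and Fukasawa (2018). What we have not found elsewhere is the representation of both scores through $R$, and the reduction of the whole theorem to one integral.

Section \ref{Model} states the assumptions, and Section \ref{Examples} checks them for the examples of FT. Section \ref{Main} proves the efficiency theorem. It relies on the lemmas in Appendix \ref{Lemmas} and the LAN property in Appendix \ref{LAN}, all of which are proved in full. Appendix \ref{Counter} shows that one hypothesis, which FT use but do not list, cannot be omitted.

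\section{Model Assumption}\label{Model}
We write $\av{u}=\frac1{2\pi}\int_{-\pi}^\pi u(\lambda)\,d\lambda$. All limits are taken as $\delta\to0$.

\begin{assump}\label{model}
The sample size $N=N(\delta)$ satisfies $\inf_\delta N\delta>0$, so that $N\to\infty$. The sets $\Theta\subset\R^{p-1}\times(0,1]$ and $\Sigma\subset(0,\infty)$ are compact. The parameter is $\xi=(\theta,\sigma)\in\Theta\times\Sigma$ with $\theta=(\psi,H)$, and the true value $\xi_0=(\theta_0,\sigma_0)$ is an interior point. Under $P_\xi^{(\delta)}$, the observation $X=(X_1,\dots,X_N)^\tp$ is a centered Gaussian vector with
\[
E[X_jX_k]=\sigma^2\delta^{2H}\int_{-\pi}^\pi e^{i(j-k)\lambda}f_\theta(\lambda)\,d\lambda .
\]
The functions $f_\theta$ are even and satisfy the following conditions.
\begin{enumerate}
\item[(A.0)] For $\lambda\ne0$, $f_\theta(\lambda)$ is of class $C^3$ in $\theta$ and of class $C^1$ in $\lambda$.
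\item[(A.1)] If $\theta\neq\theta_0$, then $f_\theta/f_{\theta_0}$ is not almost everywhere constant.
\item[(A.2)] There is a continuous function $\alpha:\Theta\to(-1,1)$ and, for each $\eta>0$, a constant $C_\eta$ such that for all $\theta\in\Theta$ and $0<|\lambda|\le\pi$,
\begin{enumerate}[(a)]
\item $C_\eta^{-1}|\lambda|^{-\alpha(\theta)+\eta}\le f_\theta(\lambda)\le C_\eta|\lambda|^{-\alpha(\theta)-\eta}$;
\item the $\theta$-derivatives of $f_\theta(\lambda)$ of orders $1,2,3$ are bounded by $C_\eta|\lambda|^{-\alpha(\theta)-\eta}$;
\item $|\partial_\lambda f_{\theta_0}(\lambda)|\le C_\eta|\lambda|^{-\alpha(\theta_0)-1-\eta}$.
\end{enumerate}
\item[(A.3)] The matrix $\mathcal K=\frac12\av{ss^\tp}$ is invertible, where
$s(\lambda)=(\nabla_\theta\log f_{\theta_0}(\lambda)^\tp,\,2)^\tp\in\R^{p+1}$.
\end{enumerate}
\end{assump}

\begin{rem}
This is Assumption 1 of FT with three implicit points made explicit. First, FT bound $\partial_\lambda\partial_\theta^l f_\theta$ for $l=1,2,3$, whereas (c) is the case $l=0$. That case is a hypothesis of the theorem of Cohen et al.\ (2013) which FT invoke, and their theorem is false without it (Appendix \ref{Counter}). We do not need the cases $l\geq1$. Second, (A.1) is their identifiability condition with arbitrary positive scale factors. They use it in this form, since their estimation function does not distinguish proportional densities. Third, in their notation
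\[
\mathcal K=\begin{pmatrix}\mathcal F_p(\theta_0)&a_p(\theta_0)\\ a_p(\theta_0)^\tp&2\end{pmatrix},
\]
so (A.3) says that the inverse in the statement of their theorem exists.
\end{rem}

The law of $X$ depends on $\sigma$ and $\delta$ only through $\sigma\delta^H$. We therefore use the coordinates
\[
v(\xi)=(\theta-\theta_0,\tau),\qquad \tau=\log\frac{\sigma\delta^H}{\sigma_0\delta^{H_0}} .
\]
The Jacobian matrix of $v$ at $\xi_0$ is
\[
\Lambda_\delta=\begin{pmatrix}I_{p-1}&0&0\\0&1&0\\0&\log\delta&\sigma_0^{-1}\end{pmatrix}.
\]

\begin{assump}\label{rate}
The rate matrices $\phi_N$ are invertible, and $\sqrt N\Lambda_\delta\phi_N$ converges to an invertible matrix $M$. We set $\mathcal J=M^\tp\mathcal KM$.
\end{assump}

\begin{rem}
Every rate matrix allowed by Assumption 2 of FT is of this kind. In their notation, $\sqrt N\Lambda_\delta\phi_N$ is block diagonal with blocks
\[
\sqrt N\phi_{N,1}\to D,\qquad
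\begin{pmatrix}\sqrt N\alpha_N&\sqrt N\hat\alpha_N\\ \gamma_N&\hat\gamma_N\end{pmatrix}\to E^\tp .
\]
Thus $M=\diag(D,E^\tp)$, and our $\mathcal J$ is their $\mathcal J(\theta_0,\sigma_0)$.
\end{rem}

\section{Examples}\label{Examples}
FT treat the fractional Gaussian noise ($m=1$) and the second differences of positions in the frictionless fractional Langevin model ($m=2$). Here $p=1$, $\Theta$ is a compact subset of $(0,1)$, and
\[
f_H(\lambda)=\frac{\Gamma(2H+1)\sin(\pi H)}{2\pi}\,(2-2\cos\lambda)^m\sum_{j\in\mathbb Z}|\lambda+2\pi j|^{1-2m-2H}.
\]
Separating the term $j=0$ gives $f_H(\lambda)=|\lambda|^{1-2H}k_H(\lambda)$, where $k_H$, $1/k_H$, $\lambda\partial_\lambda k_H$ and each $H$-derivative of $k_H$ are uniformly bounded. Hence (A.0)--(A.2) hold with $\alpha(H)=2H-1$. Since $\partial_H\log f_H$ is unbounded, it is not constant, and (A.3) holds too.

\section{Asymptotic Efficiency of the Whittle Estimator}\label{Main}
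\subsection{Notation}
Let
\[
I_N(\lambda)=\frac1{2\pi N}\Big|\sum_{j=1}^NX_je^{ij\lambda}\Big|^2,\qquad
b(\theta)=\exp\av{\log f_\theta},\qquad g_\theta=\frac{f_\theta}{b(\theta)},\qquad
\sigma_N^2(\theta)=\av{I_N/g_\theta}.
\]
By (A.2)(a) and dominated convergence, $b$ and $\sigma_N^2$ are continuous on $\Theta$. The estimator of FT is $\hat\xi_N=(\hat\theta_N,\hat\sigma_N)$, where $\hat\theta_N=(\hat\psi_N,\hat H_N)$ is any measurable minimizer of $\sigma_N^2$ on $\Theta$ and
\[
\hat\sigma_N=\delta^{-\hat H_N}c_N(\hat\theta_N),\qquad c_N(\theta)=\sqrt{\sigma_N^2(\theta)/b(\theta)} .
\]

Stochastic limits refer to $P=P^{(\delta)}_{\xi_0}$, and $C$ denotes constants which do not depend on $\delta$. We abbreviate $f=f_{\theta_0}$ and $\alpha_0=\alpha(\theta_0)$, and set
\[
J_N=\frac{I_N}{\sigma_0^2\delta^{2H_0}f},\qquad
\Delta_N=\frac{\sqrt N}2\av{(J_N-1)s},\qquad
r_v=e^{2\tau}\frac{f_\theta}{f}\quad\text{for }v=(\theta-\theta_0,\tau).
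\]
Thus $r_{v(\xi)}$ is the ratio of the spectral densities under $\xi$ and $\xi_0$. Note that $r_0=1$ and $\nabla_vr_v|_{v=0}=s$. Finally, let
\[
\kappa=\frac{1-|\alpha_0|}{25},\qquad \omega(\lambda)=\Big(\frac\pi{|\lambda|}\Big)^\kappa\ge1,
\]
and let $\mathcal U$ be the space of real, even, measurable functions $u$ with $\|u\|_\omega=\sup_{\lambda\neq0}|u(\lambda)|/\omega(\lambda)<\infty$.

\subsection{All parameters are unknown}
We begin with the expansion of the estimator in the coordinates $v$.

\begin{thm}\label{Whittle}
Under Assumption \ref{model}, we have $\sqrt N\,v(\hat\xi_N)=\mathcal K^{-1}\Delta_N+o_P(1)$, and $\Delta_N\to\mathcal N(0,\mathcal K)$ in law.
\end{thm}

\begin{proof}
The components of $s$ lie in $\mathcal U$ by Lemma \ref{local}. Hence Lemma \ref{CLT} and the Cram\'er--Wold device give the limit of $\Delta_N$. Lemma \ref{CLT} also gives
\begin{equation}\label{LLN}
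\av{J_Nu}\to\av u\quad\text{in probability, for every }u\in\mathcal U.
\end{equation}

\emph{Step 1: consistency.} Set $q_\theta=g_{\theta_0}/g_\theta$. Then $\hat\theta_N$ minimizes $Q_N(\theta)=\av{J_Nq_\theta}$, which is a constant multiple of $\sigma_N^2(\theta)$. Fix $\theta\ne\theta_0$. Since $\av{\log q_\theta}=0$, Jensen's inequality and (A.1) give $\av{q_\theta}\in(1,\infty]$. The functions
\[
u_m=\min\Big\{m,\ \inf_{\theta'\in\Theta,\ |\theta'-\theta|<1/m}q_{\theta'}\Big\}\in\mathcal U
\]
increase to $q_\theta$ as $m\to\infty$, so $\av{u_m}>1$ for some $m$. On the corresponding neighborhood of $\theta$, the function $Q_N$ is at least $\av{J_Nu_m}$, which tends to $\av{u_m}$ by \eqref{LLN}. For $\varepsilon>0$, finitely many such neighborhoods cover $\{\theta\in\Theta:|\theta-\theta_0|\ge\varepsilon\}$. Hence there is $c>1$ with
\begin{equation}\label{separation}
P\Big(\inf_{|\theta-\theta_0|\ge\varepsilon}Q_N(\theta)>c\Big)\to1 .
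\end{equation}
As $Q_N(\hat\theta_N)\le Q_N(\theta_0)=\av{J_N}\to1$, we conclude that $\hat\theta_N\to\theta_0$ in probability.

The last coordinate of $\hat v=v(\hat\xi_N)$ is $\tau_N(\hat\theta_N)$, where
\begin{equation}\label{tau}
\tau_N(\theta)=\log\frac{c_N(\theta)}{\sigma_0\delta^{H_0}}=\frac12\log\av{J_Nf/f_\theta}.
\end{equation}
By Lemma \ref{local}, $|f/f_\theta-1|\le C|\theta-\theta_0|\,\omega$ near $\theta_0$. With \eqref{LLN}, this shows that $\tau_N(\theta_N)\to0$ whenever $\theta_N\to\theta_0$ in probability. In particular $\hat v\to0$ in probability.

\emph{Step 2: expansion.} Consider $L_N(v)=\av{\log r_v+J_N/r_v}$. For fixed $\theta$, its minimum over $\tau\in\R$ is attained at $\tau_N(\theta)$ and equals $1+\log Q_N(\theta)$. Therefore $\hat v$ minimizes $L_N$. Lemma \ref{local} allows us to differentiate three times under the integral near $0$, and bounds the third derivatives by $C\av{(1+J_N)\omega}=O_P(1)$. Moreover $\nabla L_N(0)=-2N^{-1/2}\Delta_N$, and by \eqref{LLN},
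\[
\nabla^2L_N(0)\to\av{\nabla^2\log r_v+\nabla^2r_v^{-1}}\big|_{v=0}=\av{ss^\tp}=2\mathcal K .
\]
Thus, for any random $v_N\to0$ in probability,
\begin{equation}\label{Taylor}
\tfrac12\nabla L_N(v_N)=-N^{-1/2}\Delta_N+(\mathcal K+o_P(1))\,v_N .
\end{equation}
For $v_N=\hat v$, the left side vanishes with probability tending to one. The expansion follows from (A.3).
\end{proof}

As in FT, efficiency is understood in the sense of Ibragimov and Has'minskii (1981).

\begin{defi}
The model is LAN at $\xi_0$ with rate matrix $\phi_N$ and invertible information matrix $\mathcal J$ if there are random vectors $\zeta_N\to\mathcal N(0,\mathcal J)$ in law such that, for every $h$,
\begin{equation}\label{LANdef}
\log\frac{dP^{(\delta)}_{\xi_0+\phi_Nh}}{dP^{(\delta)}_{\xi_0}}=h^\tp\zeta_N-\frac12h^\tp\mathcal Jh+o_P(1).
\end{equation}
An estimator $\xi_N$ is then asymptotically efficient in Fisher's sense if $\phi_N^{-1}(\xi_N-\xi_0)\to\mathcal N(0,\mathcal J^{-1})$ in law.
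\end{defi}

The next theorem contains Theorem 3 of FT, together with the LAN property on which it rests.

\begin{thm}\label{main}
Under Assumptions \ref{model} and \ref{rate}, the model is LAN at $\xi_0$ with rate matrix $\phi_N$, information $\mathcal J$ and $\zeta_N=M^\tp\Delta_N$. Moreover,
\[
\phi_N^{-1}(\hat\xi_N-\xi_0)=\mathcal J^{-1}\zeta_N+o_P(1)\to\mathcal N(0,\mathcal J^{-1})\quad\text{in law}.
\]
In particular, $(\hat\theta_N,\hat\sigma_N)$ is asymptotically efficient in Fisher's sense.
\end{thm}

\begin{proof}
Since $\Lambda_\delta^{-1}=O(\log N)$, we have $\phi_N\to0$, so $\xi_0+\phi_Nh\in\Theta\times\Sigma$ for small $\delta$. Lemma \ref{coordinates} gives $\sqrt N\,v(\xi_0+\phi_Nh)\to Mh$, and Theorem \ref{LANthm} then gives \eqref{LANdef}. By Theorem \ref{Whittle}, $\zeta_N\to\mathcal N(0,\mathcal J)$ in law. Theorem \ref{Whittle} and Lemma \ref{coordinates} also yield
\[
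\phi_N^{-1}(\hat\xi_N-\xi_0)=(\sqrt N\Lambda_\delta\phi_N)^{-1}\sqrt N\Lambda_\delta(\hat\xi_N-\xi_0)
=M^{-1}\mathcal K^{-1}\Delta_N+o_P(1).
\]
Finally, $M^{-1}\mathcal K^{-1}\Delta_N=\mathcal J^{-1}\zeta_N$.
\end{proof}

\subsection{Either $H$ or $\sigma$ is known}
The same argument covers the two other cases considered in FT. Let $\mathcal K_\circ$ and $\Delta_N^\circ$ be obtained from $\mathcal K$ and $\Delta_N$ by deleting the $p$-th coordinate. Given an estimator $\check H_N$, let $\check\theta_N=(\check\psi_N,\check H_N)$ minimize $\sigma_N^2$ over $\{\theta\in\Theta:H=\check H_N\}$. If this set is empty, put $\check\theta_N=\hat\theta_N$.

\begin{thm}\label{known}
Suppose Assumption \ref{model}.
\begin{enumerate}[(i)]
\item If $H_0$ is known, take $\check H_N=H_0$. Then $(\check\psi_N,\delta^{-H_0}c_N(\check\theta_N))$ is asymptotically efficient for $(\psi,\sigma)$, with rate matrix $N^{-1/2}\diag(I_{p-1},\sigma_0)$ and information $\mathcal K_\circ$.
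\item If $\sigma_0$ is known, let $H_N(\theta)=\log(c_N(\theta)/\sigma_0)/\log\delta$ and take $\check H_N=H_N(\hat\theta_N)$. Then $(\check\psi_N,H_N(\check\theta_N))$ is asymptotically efficient for $(\psi,H)$, with rate matrix $N^{-1/2}\diag(I_{p-1},1/\log\delta)$ and information $\mathcal K_\circ$.
\end{enumerate}
\end{thm}

\begin{proof}
In both cases a local parameter $h=(h',h_p)\in\R^p$ corresponds to $\sqrt Nv\to(h',0,h_p)$. Hence Theorem \ref{LANthm} gives LAN with central sequence $\Delta_N^\circ$ and information $\mathcal K_\circ$.

By \eqref{tau}, $H_N(\theta)-H_0=\tau_N(\theta)/\log\delta$. Using Theorem \ref{Whittle} in case (ii), we get $\check H_N-H_0=o_P(N^{-1/2})$ in both cases. With probability tending to one,
\[
Q_N(\check\theta_N)\le Q_N(\psi_0,\check H_N)=\frac{b(\psi_0,\check H_N)}{b(\theta_0)}\,e^{2\tau_N(\psi_0,\check H_N)}=1+o_P(1).
\]
By \eqref{separation}, $\check v=(\check\theta_N-\theta_0,\tau_N(\check\theta_N))$ tends to $0$ in probability. With probability tending to one, all coordinates of $\nabla L_N(\check v)$ except the $p$-th vanish. The $p$-th coordinate of $\check v$ is $o_P(N^{-1/2})$, so \eqref{Taylor} gives
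\[
\sqrt N\,\big(\check\psi_N-\psi_0,\ \tau_N(\check\theta_N)\big)=\mathcal K_\circ^{-1}\Delta_N^\circ+o_P(1).
\]
Both claims now follow from \eqref{tau}.
\end{proof}

The estimator in (i) is that of FT, apart from their restriction $\sigma\in\Sigma$, which is inactive with probability tending to one. In (ii), FT keep $\hat\psi_N$, whereas we estimate $\psi$ again. The reason is that the limiting covariance of $\hat\psi_N$ is the $\psi$-block of $\mathcal K^{-1}$, which can exceed that of $\mathcal K_\circ^{-1}$ when $p\ge2$.

\appendix
\section{Preliminary Lemmas}\label{Lemmas}
Assumption \ref{model} is in force in this appendix and the next. Let $D_N(x)=\sum_{j=1}^Ne^{ijx}$. The first lemma is the only place where regularity in $\lambda$ is used.

\begin{lem}\label{integral}
We have
\[
\int_{-\pi}^\pi\int_{-\pi}^\pi|D_N(x-y)|^2\,\Big|\frac{f(x)}{f(y)}-1\Big|\,\omega(x)^2\omega(y)^2\,dx\,dy\le CN^{1/4}.
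\]
\end{lem}

\begin{proof}
The distance $d$ from $x-y$ to $2\pi\mathbb Z$ is at least $\big||x|-|y|\big|$, and $|D_N(x-y)|\le\min(N,\pi/d)$. Hence $|D_N(x-y)|^2\le CN^{1/4}\big||x|-|y|\big|^{-7/4}$. Since $f$ and $\omega$ are even, it suffices to show that
\begin{equation}\label{finite}
\int_0^\pi\int_0^x(x-y)^{-7/4}\rho(x,y)\,y^{-4\kappa}\,dy\,dx<\infty,\qquad
\rho(x,y)=|f(x)-f(y)|\Big(\frac1{f(x)}+\frac1{f(y)}\Big).
\end{equation}
Write $y=zx$ with $0<z<1$, and apply (A.2) with $\eta=\kappa$. For $z\le1/2$, condition (a) gives
\[
\rho\le\frac{f(x)}{f(y)}+\frac{f(y)}{f(x)}\le Cz^{-|\alpha_0|}y^{-2\kappa}.
\]
For $z\ge1/2$, conditions (a), (c) and the mean value theorem give
\[
\rho\le C(x-y)\,y^{-\alpha_0-1-\kappa}\,y^{\alpha_0-\kappa}\le C(1-z)\,y^{-2\kappa}.
\]
In both cases $\rho\le C(1-z)z^{-|\alpha_0|}y^{-2\kappa}$. The integral in \eqref{finite} is therefore at most
\[
C\int_0^\pi x^{-3/4-6\kappa}\,dx\int_0^1(1-z)^{-3/4}z^{-|\alpha_0|-6\kappa}\,dz,
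\]
which is finite because $6\kappa<\min(1/4,\,1-|\alpha_0|)$.
\end{proof}

For an integrable even real function $h$, let $T(h)=(\av{e^{i(k-j)\lambda}h})_{j,k=1}^N$. This matrix is real and symmetric, and $T(f)$ is positive definite. Since $\omega^2f$ and $\omega^2/f$ are integrable, \eqref{AB} defines $A(u)$ and $B(u)$ for all $u\in\mathcal U$. We write $\|\cdot\|_\HS$ and $\|\cdot\|_\op$ for the Hilbert--Schmidt and operator norms.

\begin{lem}\label{comparison}
For $u\in\mathcal U$, with $C$ independent of $u$,
\begin{gather}
|\tr A(u)-N\av u|+\|A(u)-B(u)\|_\HS\le C\|u\|_\omega N^{1/4},\label{close}\\
\|A(u)\|_\HS\le C\|u\|_\omega\sqrt N,\qquad
\frac{\|A(u)\|_\HS^2}{N}\to\av{u^2},\qquad
\frac{\|A(u)\|_\op}{\sqrt N}\to0.\label{norms}
\end{gather}
\end{lem}

\begin{proof}
Expanding the trace of $T(f)T(u/f)$ and using $\av{|D_N|^2}=N$, we obtain
\begin{equation}\label{bias}
\tr A(u)-N\av u=\frac1{4\pi^2}\iint|D_N(x-y)|^2\Big(\frac{f(x)}{f(y)}-1\Big)u(y)\,dx\,dy .
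\end{equation}
So the bound on the trace follows from Lemma \ref{integral}.

Let $L^2=L^2([-\pi,\pi],d\lambda/2\pi)$, and identify functions with multiplication operators. The map $F:\mathbb C^N\to L^2$, $Fc=\sum_jc_je^{ij\lambda}$, is an isometry, and $\Pi=FF^*$ is the orthogonal projection with kernel $D_N(x-y)$. Define maps from $\mathbb C^N$ to $L^2$ by
\[
U=f^{1/2}F\,T(f)^{-1/2},\qquad V=f^{-1/2}F\,T(f)^{1/2}.
\]
Multiplication by $u$ sends the ranges of $F$, $U$ and $V$ into $L^2$, so the finite rank operators below are well defined. Directly from the definitions,
\[
U^*U=V^*U=I,\qquad F^*uF=T(u),\qquad V^*uV=A(u),\qquad U^*uU=B(u).
\]
Hence $R=UV^*$ satisfies
\begin{equation}\label{identities}
RuR^*=UA(u)U^*,\qquad U^*(R^*uR)U=B(u).
\end{equation}

The kernel of $R-\Pi$ is $(\sqrt{f(x)/f(y)}-1)D_N(x-y)$, and $(\sqrt t-1)^2\le|t-1|$ for $t>0$. Let $S$ be either $R-\Pi$ or its adjoint. Lemma \ref{integral} gives $\|S\|_\HS\le CN^{1/8}$ and $\|Su\|_\HS\le C\|u\|_\omega N^{1/8}$. Since
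\[
(\Pi+S)u(\Pi+S)^*-\Pi u\Pi=(Su)\Pi+\Pi(Su)^*+(Su)S^*,
\]
it follows that
\begin{equation}\label{white}
\|RuR^*-\Pi u\Pi\|_\HS+\|R^*uR-\Pi u\Pi\|_\HS\le C\|u\|_\omega N^{1/4}.
\end{equation}
By \eqref{identities}, $A(u)-B(u)=U^*(RuR^*-R^*uR)U$. As $U$ is an isometry, \eqref{white} completes the proof of \eqref{close}.

Next, $RuR^*=UA(u)U^*$ has the same norms as $A(u)$, and $\Pi u\Pi=FT(u)F^*$ has the same norms as $T(u)$. By \eqref{white}, it suffices to prove \eqref{norms} for $T(u)$. Let $u_k$ be the Fourier coefficients of $u$, so that $\sum_k|u_k|^2=\av{u^2}\le C\|u\|_\omega^2$. The first two claims follow from
\[
\|T(u)\|_\HS^2=\sum_{|k|<N}(N-|k|)\,|u_k|^2 .
\]
For the third, note that for every $m$,
\[
\|T(u)\|_\op\le\sum_{|k|<N}|u_k|\le\sum_{|k|\le m}|u_k|+\Big(2N\sum_{|k|>m}|u_k|^2\Big)^{1/2}.
\]
Divide by $\sqrt N$, and let $N\to\infty$ and then $m\to\infty$.
\end{proof}

Under $P$, the vector $Z=(2\pi\sigma_0^2\delta^{2H_0}T(f))^{-1/2}X$ is standard normal. For a real symmetric matrix $G$, set $W(G)=Z^\tp GZ-\tr G$. This variable is linear in $G$, with mean $0$ and variance $2\|G\|_\HS^2$.

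\begin{lem}\label{CLT}
For $u\in\mathcal U$,
\[
\sqrt N\av{(J_N-1)u}=N^{-1/2}W(A(u))+o(1)\to\mathcal N(0,2\av{u^2})\quad\text{in law}.
\]
\end{lem}

\begin{proof}
Since $2\pi N\av{I_Nh}=X^\tp T(h)X$, we have $N\av{J_Nu}=Z^\tp A(u)Z$. The equality therefore follows from \eqref{close}. Let $\mu_k$ be the eigenvalues of $N^{-1/2}A(u)$. Then $N^{-1/2}W(A(u))$ has the law of $\sum_k\mu_k(Z_k^2-1)$. By \eqref{norms}, $\sum_k\mu_k^2\to\av{u^2}$ and $\max_k|\mu_k|\to0$, so $\sum_k|\mu_k|^3\to0$. Lyapunov's CLT applies; if $\av{u^2}=0$, the sum is zero.
\end{proof}

The last two lemmas concern only the parametrization.

\begin{lem}\label{local}
For $v$ in a ball centered at $0$, the functions $r_v$, $r_v^{-1}$, $\log r_v$ and their $v$-derivatives up to order three are bounded in absolute value by $C\omega$.
\end{lem}

\begin{proof}
Take $\eta=\kappa/21$, and a ball on which $\theta\in\Theta$ and $|\alpha(\theta)-\alpha_0|\le\eta$. By (A.2)(a) and (b), the functions $r_v^{-1}$, $r_v$ and the derivatives of $r_v$ up to order three are bounded by $C|\lambda|^{-3\eta}$. The derivatives of $r_v^{-1}$ and $\log r_v$ up to order three are sums of products of at most seven such factors. Also $|\log r_v|\le r_v+r_v^{-1}$.
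\end{proof}

\begin{lem}\label{coordinates}
Let $\xi_N\in\Theta\times(0,\infty)$ be random or deterministic. If one of $v(\xi_N)$ and $\Lambda_\delta(\xi_N-\xi_0)$ is $O_P(N^{-1/2})$, then their difference is $o_P(N^{-1/2})$.
\end{lem}

\begin{proof}
Let $y_N$ be the last coordinate of $\xi_N$ divided by $\sigma_0$. The two vectors differ only in the last coordinate, and there by $\log y_N-(y_N-1)$. Since $\inf N\delta>0$, we have $\log\delta=O(\log N)$. The hypothesis therefore implies that $\log y_N$ or $y_N-1$ is $O_P(N^{-1/2}\log N)$. In either case the difference is $O_P(N^{-1}\log^2N)$.
\end{proof}

\section{LAN Property of the Model}\label{LAN}
Lemma \ref{comparison} lets us read off the likelihood ratio from the eigenvalues of one matrix.

\begin{thm}\label{LANthm}
If $\xi_N\in\Theta\times\Sigma$ is deterministic and $\sqrt N\,v(\xi_N)\to h\in\R^{p+1}$, then
\[
\log\frac{dP^{(\delta)}_{\xi_N}}{dP^{(\delta)}_{\xi_0}}=h^\tp\Delta_N-\frac12h^\tp\mathcal Kh+o_P(1).
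\]
\end{thm}

\begin{proof}
Put $v_N=v(\xi_N)$ and $u=h^\tp s$. Under $P^{(\delta)}_{\xi_N}$, the covariance of $Z$ is $B(r_{v_N})=I+G$, where $G=B(r_{v_N}-1)$. By Lemma \ref{local} and Taylor's formula, $r_{v_N}-1=N^{-1/2}(u+e_N)$ with $\|e_N\|_\omega\to0$. Hence Lemma \ref{comparison} gives
\begin{equation}\label{G}
\|G-N^{-1/2}A(u)\|_\HS\le N^{-1/2}\big(\|B(u)-A(u)\|_\HS+\|B(e_N)\|_\HS\big)\to0 .
\end{equation}
By \eqref{norms} and \eqref{G}, the eigenvalues $\mu_k$ of $G$ satisfy $\max_k|\mu_k|\to0$ and $\sum_k\mu_k^2\to\av{u^2}=2h^\tp\mathcal Kh$.

With $G'=I-(I+G)^{-1}$, the log-likelihood ratio equals
\[
\frac12Z^\tp G'Z-\frac12\log\det(I+G)
=\frac12W(G')+\frac12\sum_k\Big(\frac{\mu_k}{1+\mu_k}-\log(1+\mu_k)\Big).
\]
Each summand is $-\mu_k^2/2+O(|\mu_k|^3)$, so the last term tends to $-\frac12h^\tp\mathcal Kh$. Moreover,
\[
\|G'-G\|_\HS^2=\sum_k\frac{\mu_k^4}{(1+\mu_k)^2}\to0 .
\]
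By \eqref{G} and Lemma \ref{CLT}, $\frac12W(G')=\frac12N^{-1/2}W(A(u))+o_P(1)=h^\tp\Delta_N+o_P(1)$.
\end{proof}

\section{The Role of Condition (A.2)(c)}\label{Counter}
This appendix is not used in the proofs above. Take $p=1$, $\Theta=[1/4,3/4]$ and
\[
f_H(\lambda)=2+H+\sin(\lambda^{-2})\in[1,4].
\]
With $\alpha=0$, this model satisfies all of Assumption \ref{model} except (A.2)(c). The derivatives $\partial_\lambda\partial_H^lf_H$ vanish for $l\ge1$, so it also satisfies every condition listed in FT. We show that $\phi_N^{-1}(\hat\xi_N-\xi_0)$ is not tight.

Symmetrizing the identity \eqref{bias} with $u=1$ gives
\[
E\av{J_N}-1=\frac1{8\pi^2N}\iint|D_N(x-y)|^2\,\frac{(f(x)-f(y))^2}{f(x)f(y)}\,dx\,dy .
\]
Restrict the integral to $N^{-1/3}\le x\le2N^{-1/3}$ and $y=x+t/N$ with $0\le t\le\pi$. There $|D_N(x-y)|\ge2N/\pi$, and
\[
y^{-2}=x^{-2}-\beta t+O(N^{-2/3}),\qquad \beta=\frac2{Nx^3}\in[1/4,2].
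\]
By periodicity and compactness, $\int_0^\pi(\sin(a-\beta t)-\sin a)^2\,dt$ has a positive minimum over $a\in\R$ and $\beta\in[1/4,2]$. Hence $E\av{J_N}-1\ge cN^{-1/3}$ for some $c>0$ and all large $N$. On the other hand, $\|A(1)\|_\op\le4$, so the variance of $\av{J_N}$ is at most $32/N$. Thus $\sqrt N(\av{J_N}-1)\to\infty$ in probability.

Suppose that $\phi_N^{-1}(\hat\xi_N-\xi_0)$ is tight. Lemma \ref{coordinates}, which does not use (A.2), then gives $v(\hat\xi_N)=O_P(N^{-1/2})$. From \eqref{tau} and $|f/f_H-1|\le|H-H_0|\le1/2$ we obtain $\av{J_N}=1+O_P(N^{-1/2})$, a contradiction.

\end{document}
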